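\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\r{\mathbb{R}}
\def\z{\mathbb{Z}}
\def\s{\mathbb{S}}
\def\eps{\varepsilon}
\def\rh{\rightharpoonup}
\def\io{\int_{\Omega}}
\def\wt{\widetilde}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\title{Infinitely many solutions to indefinite cooperative elliptic systems with arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the fully nontrivial solutions of
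\begin{equation*}
\begin{cases}
-\Delta u_1 - \kappa_1u_1 = \mu_1|u_1|^{p-2}u_1 + \lambda\alpha|u_1|^{\alpha-2}|u_2|^\beta u_1, \\
-\Delta u_2 - \kappa_2u_2 = \mu_2|u_2|^{p-2}u_2 + \lambda\beta|u_1|^\alpha|u_2|^{\beta-2}u_2, \\
u_1,u_2\in D^{1,2}_0(\Omega),
\end{cases}
\end{equation*}
on a bounded domain $\Omega\subset\r^N$, for real $\kappa_i$, positive $\mu_i$ and $\lambda$, and exponents $\alpha,\beta>1$ with $\alpha+\beta=p\le2^*$.

If $p<2^*$ and $\min\{\alpha,\beta\}\ne2$, there is an unbounded sequence of such solutions for \emph{every} $\lambda>0$. This covers all subcritical exponents when $N\ge4$. If $\min\{\alpha,\beta\}=2$, the conclusion holds for all $\lambda\ge1$ outside a set of finite logarithmic measure, and an example with $N=1$ shows that exceptional values of $\lambda$ may occur.

If $p=2^*$, $N\ge5$ and $\kappa_1,\kappa_2>0$, there are infinitely many fully nontrivial solutions for every $\lambda>0$.
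\end{abstract}

\section{Introduction and statement of results}

The subject of this paper is the system
\begin{equation} \label{syst}
\begin{cases}
-\Delta u_1 - \kappa_1u_1 = \mu_1|u_1|^{p-2}u_1 + \lambda\alpha|u_1|^{\alpha-2}|u_2|^\beta u_1, \\
-\Delta u_2 - \kappa_2u_2 = \mu_2|u_2|^{p-2}u_2 + \lambda\beta|u_1|^\alpha|u_2|^{\beta-2}u_2, \\
u_1,u_2\in D^{1,2}_0(\Omega).
\end{cases}
\end{equation}
Here $\Omega\subset\r^N$ is bounded, open and connected, $N\ge1$, $\kappa_1,\kappa_2\in\r$ and $\mu_1,\mu_2,\lambda>0$. The exponents satisfy $\alpha,\beta>1$ and $p=\alpha+\beta\le2^*$, where $2^*:=\frac{2N}{N-2}$ if $N\ge3$ and $2^*:=\infty$ otherwise. The space $D^{1,2}_0(\Omega)$ carries the norm $\|w\|:=(\io|\nabla w|^2)^{1/2}$, and $0<\gamma_1<\gamma_2\le\cdots$ are the Dirichlet eigenvalues of $-\Delta$. The system is called indefinite if $\kappa_i\ge\gamma_1$ for some $i$.

A solution with exactly one nonzero component is called \emph{semitrivial}. That component solves
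\begin{equation} \label{eq}
-\Delta w-\kappa_iw = \mu_i|w|^{p-2}w, \qquad w\in D^{1,2}_0(\Omega).
\end{equation}
A solution with two nonzero components is called \emph{fully nontrivial}. For $p<2^*$ the equation \eqref{eq} has infinitely many solutions, so the usual symmetric minimax theorems say nothing by themselves about fully nontrivial ones. We put
$$B_i(w,z):=\io(\nabla w\cdot\nabla z-\kappa_iwz),\qquad B(u,v):=B_1(u_1,v_1)+B_2(u_2,v_2).$$
The energy of a solution $u$ is $(\frac12-\frac1p)B(u,u)$. A \emph{ground state} is a nontrivial solution of least energy, and $\bar w_i$ denotes a ground state of \eqref{eq}.

Clapp and Szulkin \cite[Theorem 1.1]{cs} proved that for $p<2^*$ and each $k$ there is $\Lambda_k$ such that, for $\lambda>\Lambda_k$, the system has $k$ fully nontrivial solutions (up to the signs of the components) satisfying
\begin{equation} \label{bound}
0<B(u,u)<\min\{B_1(\bar w_1,\bar w_1),B_2(\bar w_2,\bar w_2)\},
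\end{equation}
one of which is a ground state. For $p=2^*$, $N\ge4$ and large $\lambda$ they obtained one fully nontrivial solution, a ground state \cite[Theorem 1.2]{cs}. Their work was extended to other nonlinearities in \cite{hl}. For the cubic system ($\alpha=\beta=2$), Xu, Su and Tian \cite{xst} recently gave an explicit threshold above which the ground state is fully nontrivial.

In the definite cubic case, a prescribed finite number of solutions is also known to exist for small $\lambda>0$ \cite{sawa,clz}. Positive ground states for every $\lambda>0$ were found in \cite{cz,ma,ot} for definite systems with $\alpha=\beta<2$. The results known to us that give infinitely many solutions on a bounded domain for a fixed $\lambda>0$ need extra structure, such as $\kappa_1=\kappa_2$ \cite[Section 5]{cs} or a symmetric domain \cite{cp}.

Our main result requires no such structure and no restriction on $\lambda$.

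\begin{theorem} \label{main}
Let $p<2^*$, $\kappa_1,\kappa_2\in\r$ and $\min\{\alpha,\beta\}\ne2$. Then, for every $\lambda>0$, the system \eqref{syst} has a sequence of fully nontrivial solutions whose energies tend to infinity.
\end{theorem}

If $N\ge4$, then $p<4$ and the condition on $\alpha,\beta$ always holds. The next theorem gives conditions under which all the thresholds $\Lambda_k$ of \cite{cs} may be replaced by $0$ without losing \eqref{bound}. It applies to all subcritical exponents if $N\ge6$.

\begin{theorem} \label{low}
Let $p<2^*$ and $\kappa_1,\kappa_2\in\r$. Suppose that $\alpha,\beta<2$, or that $\alpha<2$ and $B_2(\bar w_2,\bar w_2)\le B_1(\bar w_1,\bar w_1)$. Then, for every $\lambda>0$,
\begin{itemize}
\item[$(i)$] the system \eqref{syst} has a ground state, and every ground state is fully nontrivial;
\item[$(ii)$] infinitely many fully nontrivial solutions satisfy \eqref{bound}.
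\end{itemize}
\end{theorem}

\begin{theorem} \label{critical}
Let $p=2^*$, $\alpha<2$, $\kappa_1\in\r$ and $\kappa_2>0$. Suppose that $N\ge5$, or that $N=4$ and $\kappa_2\notin\{\gamma_1,\gamma_2,\ldots\}$. Then, for every $\lambda>0$, the system \eqref{syst} has infinitely many fully nontrivial solutions. A sequence of them converges to $(0,\bar w_2)$ for some ground state $\bar w_2$ of \eqref{eq} with $i=2$.
\end{theorem}

As the components may be interchanged, this covers all $\alpha,\beta$ if $N\ge5$ and $\kappa_1,\kappa_2>0$.

It is natural to ask whether the condition $\min\{\alpha,\beta\}\ne2$ can be dropped from Theorem \ref{main}. The question arises only for $N\le3$. For $N=1$, where the theorem of Clapp and Szulkin is still valid, the answer is no.

\begin{theorem} \label{border}
Let $p<2^*$ and $\min\{\alpha,\beta\}=2$.
\begin{itemize}
\item[$(i)$] There is a set $F\subset[1,\infty)$ with $\int_F\frac{d\lambda}{\lambda}<\infty$ such that the conclusion of Theorem \ref{main} holds for every $\lambda\in[1,\infty)\smallsetminus F$.
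\item[$(ii)$] If $\alpha>2$, $\kappa_1<\gamma_1$ and $\partial\Omega$ is smooth, that conclusion holds for every $\lambda>0$.
\item[$(iii)$] Let $N=1$, $\alpha=\beta=2$, $\mu_1=\mu_2=2\lambda$ and $\kappa_1>0$. There is $\delta>0$ such that \eqref{syst} has no fully nontrivial solution if $\kappa_1<\kappa_2<\kappa_1+\delta$.
\end{itemize}
\end{theorem}

Outside the situation in $(ii)$, we have not been able to decide whether exceptional values of $\lambda$ occur for $N=2,3$. In particular, this remains open for the cubic system.

The proofs use two different mechanisms. If $\alpha<2$, the system is sublinear in $u_1$ near a semitrivial solution $(0,w)$, and we show that solutions accumulate at every minimax level of the second equation. This is in the spirit of Clark's theorem \cite{cl} and its refinement by Liu and Wang \cite{lw}. We combine it with a general position argument of the type introduced by Lazer and Solimini \cite{ls}. If $\alpha,\beta>2$, we construct a descending flow that traps the orbits coming close to semitrivial solutions, and then use a Borsuk-Ulam theorem for products of spheres. Theorem \ref{border}$(i)$ rests on a variant of Struwe's monotonicity trick \cite{st}.

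Section \ref{sec:prelim} contains the variational and topological tools. The two mechanisms are the subject of Sections \ref{sec:below} and \ref{sec:above}. Theorem \ref{critical} is proved in Section \ref{sec:critical}, and Theorem \ref{border} in Section \ref{sec:border}.

\section{Preliminaries} \label{sec:prelim}

Let $H:=D^{1,2}_0(\Omega)$ and $X:=H\times H$, with unit spheres $\cS_H$ and $\cS$. The group $G:=\z_2\times\z_2$ acts on $X$ by changing the signs of the components. We write $|\cdot|_q$ for the norm of $L^q(\Omega)$, and $c,C$ for positive constants that may vary from line to line.

Let $e_1>0,e_2,\ldots$ be eigenfunctions for $\gamma_1,\gamma_2,\ldots$, orthonormal in $H$. Let $P_n$ be the orthogonal projection onto $E_n:=\mathrm{span}\{e_1,\ldots,e_n\}$, with $E_0:=\{0\}$, and let $\s^{n-1}:=\cS_H\cap E_n$. A nonzero element of $E_n$ is real analytic, so it vanishes only on a null set. For $q<2^*$, compactness of the embedding gives
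\begin{equation} \label{tail}
\sup\{|w|_q:w\in E_n^\perp,\ \|w\|\le1\}\to0\qquad\text{as }n\to\infty.
\end{equation}
Let $d_i$ be the number of eigenvalues $\gamma_j\le\kappa_i$. The spaces $\wt X_i:=E_{d_i}$ and $X_i^+:=E_{d_i}^\perp$ are $B_i$-orthogonal. The form $B_i$ is nonpositive on the first and coercive on the second. Accordingly, we write $u_i=\wt u_i+u_i^+$.

We work with the quotient
$$\Psi(u):=\frac{B(u,u)}{\Phi(u)^{2/p}},\qquad \Phi(u):=\io\left(\mu_1|u_1|^p+\mu_2|u_2|^p+p\lambda|u_1|^\alpha|u_2|^\beta\right).$$
It is $G$-invariant, homogeneous of degree $0$ and of class $\cC^1$ on $X\smallsetminus\{0\}$, and
\begin{equation} \label{der}
\Psi'(u)v=\frac{2}{\Phi(u)^{2/p}}\left(B(u,v)-\frac{B(u,u)}{p\,\Phi(u)}\,\Phi'(u)v\right).
\end{equation}
In particular $\nabla\Psi$ is tangent to $\cS$. The nontrivial solutions of \eqref{syst} are the multiples $u$ of critical points of $\Psi$ for which $B(u,u)=\Phi(u)$. They satisfy $B(u,u)=\Psi(u)^{p/(p-2)}$. So we have to find critical points of $\Psi$ on $\cS$ at positive levels. We identify $w\in H$ with $(0,w)\in X$, and write $\Psi_2(w):=\Psi(0,w)$. This function is of class $\cC^2$ and corresponds to \eqref{eq} with $i=2$.

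Since $|u|_2^2\le C\Phi(u)^{2/p}$, we have
\begin{equation} \label{coer}
\Psi(u)\ge\Phi(u)^{-2/p}-C\qquad\text{for }u\in\cS.
\end{equation}
Thus $\Psi$ is bounded below, and $\Phi$ is bounded away from $0$ on the sublevel sets of $\Psi|_\cS$. If $p<2^*$, then $\Psi|_\cS$ and $\Psi_2|_{\cS_H}$ satisfy the Palais-Smale condition. Indeed, for a Palais-Smale sequence $u_n\rh u$, taking $v=u_n-u$ in \eqref{der} gives $B(u_n,u_n-u)\to0$, and hence $u_n\to u$.

We fix a $G$-equivariant, locally Lipschitz tangent field $V$ on the set of regular points of $\Psi|_\cS$, with $\|V\|\le1$ and $\Psi'(u)V(u)\ge\frac12\|\Psi'(u)\|$. We use the standard deformation lemma in the following form. Let $f$ be $\Psi|_\cS$ or $\Psi_2|_{\cS_H}$, let $f$ satisfy the Palais-Smale condition at the level $b$, and let $U$ be a neighborhood of the critical set at that level. Then there are $\eps>0$ and an equivariant continuous self-map $\eta$ of the sphere such that $f\circ\eta\le f$ and
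\begin{equation} \label{def}
f(u)\le b+\eps\quad\Longrightarrow\quad f(\eta(u))\le b-\eps\ \text{ or }\ \eta(u)\in U.
\end{equation}

For a compact set $A=-A$ not containing $0$, let $\ind A$ be the cohomological index of Fadell and Rabinowitz \cite{fr}. It is the largest $k$ such that $y^{k-1}\ne0$, where $y\in H^1(A/\z_2)$ is the class of the double cover in Alexander-Spanier cohomology mod $2$. The index is subadditive, it does not decrease under odd continuous maps, and $\ind\s^{k-1}=k$. Hence a set of index $k$ meets every closed subspace of codimension less than $k$. Put
$$\sigma_k:=\inf\Big\{\max_A\Psi_2:A\subset\cS_H,\ \ind A\ge k\Big\}.$$
By homogeneity, allowing sets $A\subset H\smallsetminus\{0\}$ gives the same value. We have $\sigma_k>0$ for $k>d_2$, and $\sigma_k$ is a critical value if the Palais-Smale condition holds at this level. If $p<2^*$, then $\sigma_k\to\infty$ by \eqref{tail} and \eqref{coer}.

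The following fact goes back to Szulkin and Weth \cite{sw}.

\begin{lemma} \label{ground}
If $w\ne0$ solves \eqref{eq} with $i=2$, then $w\notin\wt X_2$ and $\Psi_2\le\Psi_2(w)$ on $(\r w\oplus\wt X_2)\smallsetminus\{0\}$. Consequently, if $\sigma_{d_2+1}$ is a critical value of $\Psi_2$, it is the level of the ground states.
\end{lemma}

\begin{proof}
As $B_2(w,w)>0$, we have $w\notin\wt X_2$. For $z=tw+v$ with $v\in\wt X_2$, the equation gives
$$B_2(z,z)\le\mu_2\io|w|^{p-2}(t^2w^2+2twv)\le\mu_2\io|w|^{p-2}z^2\le\mu_2|w|_p^{p-2}|z|_p^2.$$
This means that $\Psi_2(z)\le\Psi_2(w)$. In particular $\sigma_{d_2+1}\le\Psi_2(w)$.
\end{proof}

We need two Borsuk-Ulam statements of a well known kind; compare \cite{fh}. In both, $G$ acts by changing the signs of the first two variables.

\begin{lemma} \label{bu}
\begin{itemize}
\item[$(i)$] Let $\ind A\ge k$, let $h:\s^m\times A\to X$ be continuous and equivariant, and put $Z:=\{P_mh_1=0\}$. If $h_2\ne0$ on $Z$, then $\ind h_2(Z)\ge k$.
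\item[$(ii)$] Let $h:\s^{j-1}\times\s^{k-1}\times[0,1]\to\cS$ be continuous and equivariant, with $h_2=0$ for $t=0$ and $h_1=0$ for $t=1$. For each $r\in(0,1)$ there is a point where $P_{j-1}h_1=0$, $P_{k-1}h_2=0$ and $\|h_1\|=r$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $x$ and $y$ be the classes of the two double covers over $\r P^m\times(A/\z_2)$. By the K\"unneth formula, $x^my^{k-1}\ne0$. The map $P_mh_1$ induces a map from the complement of $Z/G$ to $\r P^{m-1}$ which pulls the generator back to $x$. So $x^m$ vanishes on this complement. If $\ind h_2(Z)<k$, then $y^{k-1}$ vanishes on $Z/G$ and, by continuity of the cohomology, on a neighborhood of it. This gives $x^my^{k-1}=0$, a contradiction.

$(ii)$ The triple $(P_{j-1}h_1,P_{k-1}h_2,\|h_1\|-r)$ is a section of a vector bundle of rank $j+k-1$ over the manifold $\r P^{j-1}\times\r P^{k-1}\times[0,1]$ of the same dimension. The linear homotopy to the section $(P_{j-1}\xi_1,P_{k-1}\xi_2,1-2t)$ has no zeros on the boundary. The latter section has exactly one zero, which is nondegenerate. By invariance of the mod $2$ intersection number, the former has a zero too.
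\end{proof}

\section{The case $\min\{\alpha,\beta\}<2$} \label{sec:below}

In this section $\alpha<2$, and $\lambda>0$ is arbitrary. The critical exponent is allowed up to and including Proposition \ref{acc}.

Let $K=-K$ be a nonempty compact subset of $\cS_H$ on which $\Psi_2>0$, and put
$$D(u):=\dist(u,K),\qquad U_\rho:=\{u\in X:D(u)\le\rho\}.$$
Fix $\rho_0>0$ such that $B(u,u)$ and $\Phi(u)$ lie between positive constants on $U_{3\rho_0}$, and $\Psi_2''$ is bounded on $U_{3\rho_0}\cap H$. Let $\chi:H\to[0,1]$ be even and continuous, equal to $1$ on $U_{\rho_0}\cap H$ and to $0$ outside $U_{2\rho_0}$. For a small fixed $\tau>0$, the formula $Tw:=w-\tau\chi(w)\nabla\Psi_2(w)$ defines an odd continuous self-map of $H\smallsetminus\{0\}$ with
\begin{equation} \label{T}
\Psi_2(Tw)\le\Psi_2(w)-\frac\tau2\chi(w)\|\nabla\Psi_2(w)\|^2.
\end{equation}
This gradient step will make up for the lack of compactness when $p=2^*$.

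\begin{lemma} \label{local}
There is $\rho_1\in(0,\rho_0]$ with the following properties.
\begin{itemize}
\item[$(i)$] Every sequence in $U_{\rho_1}$ with $\Psi'(u_n)\to0$ has a convergent subsequence.
\item[$(ii)$] For every $\eps>0$ there is $m$ such that $\Psi_2(Tu_2)\le\Psi(u)+\eps$ for all $u\in U_{\rho_1}$ with $P_mu_1=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The constants below do not depend on $\rho_1$. Let $u_n\in U_{\rho_1}$, $u_n\rh u$, $v_n:=u_n-u$ and $\|v_n\|\to\zeta$. Since $K$ is compact, $\zeta\le\rho_1$. We have $B(u_n,v_n)\to\zeta^2$. As $|v_n|\rh0$ in $L^p(\Omega)$, we also have
$$|\Phi'(u_n)v_n|\le C\io\left(|u|^{p-1}|v_n|+|v_n|^p\right)\le C\zeta^p+o(1).$$
If $\rho_1$ is small, \eqref{der} therefore gives $\Psi'(u_n)v_n\ge c\zeta^2-o(1)$. Hence
\begin{equation} \label{slope}
\liminf\|\Psi'(u_n)\|\ge c\zeta,
\end{equation}
which proves $(i)$.

If $(ii)$ fails, there are $u_n\in U_{\rho_1}$ with $P_nu_{n,1}=0$ and $\Psi_2(Tu_{n,2})>\Psi(u_n)+\eps$. Then $u_{n,1}\rh0$. We may assume that $u_{n,2}\rh w$, $\|u_{n,1}\|\to\zeta_1$ and $\|u_{n,2}-w\|\to\zeta_2$, where $\zeta_1,\zeta_2\le\rho_1$. Since $\io|u_{n,1}|^\alpha|w|^\beta\to0$, the inequalities of Young and Sobolev give
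$$\Phi(u_n)\le\Phi(0,u_{n,2})+C(\zeta_1^p+\zeta_2^p)+o(1).$$
Moreover $B_1(u_{n,1},u_{n,1})\to\zeta_1^2$. Thus
$$\Psi(u_n)\ge\Psi_2(u_{n,2})+c\zeta_1^2-C(\zeta_1^p+\zeta_2^p)-o(1).$$
On the other hand, \eqref{T} and \eqref{slope}, applied to $(0,u_{n,2})$, give
$$\Psi_2(Tu_{n,2})\le\Psi_2(u_{n,2})-c\zeta_2^2+o(1).$$
For small $\rho_1$ it follows that $\Psi_2(Tu_{n,2})\le\Psi(u_n)+o(1)$, a contradiction.
\end{proof}

The next lemma says that, close to $\{0\}\times H$, the function $\Psi$ has arbitrarily many directions of concavity.

\begin{lemma} \label{concave}
Let $K'\subset\cS_H$ be a compact set on which $\Psi_2>0$, and let $\ell\ge1$. There is $r>0$ such that
$$\Psi(u+(a,0))\le\Psi(u)+\partial_1\Psi(u)a-\|a\|^2$$
whenever $\dist(u,K')\le r$, $a\in E_\ell$ and $\|a\|\le r$.
\end{lemma}

\begin{proof}
Otherwise the inequality fails along sequences $u_n\to(0,w)\in K'$ and $a_n\to0$, with $0\ne a_n\in E_\ell$ and $a_n/\|a_n\|\to e\in E_\ell$. We may assume that the convergence also holds a.e. Put
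$$R_n:=\Phi(u_n+(a_n,0))-\Phi(u_n)-\partial_1\Phi(u_n)a_n.$$
Since $1<\alpha<2$, Taylor's formula gives, for $t\ne0$,
$$|s+t|^\alpha-|s|^\alpha-\alpha|s|^{\alpha-2}st\ge\tfrac{\alpha(\alpha-1)}{2}\,t^2(|s|+|t|)^{\alpha-2}.$$
Together with the convexity of $|s|^p$, this yields
$$\frac{R_n}{\|a_n\|^2}\ge c\io\frac{a_n^2}{\|a_n\|^2}\,\frac{|u_{n,2}|^\beta}{(|u_{n,1}|+|a_n|)^{2-\alpha}}.$$
The integrand tends to $\infty$ a.e. on $\{ew\ne0\}$, and this set has positive measure. By Fatou's lemma, $R_n/\|a_n\|^2\to\infty$. The increments of $B$ and $\Phi$ are $O(\|a_n\|)$, so expanding the smooth function $(B,\Phi)\mapsto B\Phi^{-2/p}$ gives
$$\Psi(u_n+(a_n,0))\le\Psi(u_n)+\partial_1\Psi(u_n)a_n-cR_n+C\|a_n\|^2.$$
For large $n$ this contradicts the choice of the sequences.
\end{proof}

\begin{proposition} \label{acc}
Let $k>d_2$ and suppose that $\Psi_2|_{\cS_H}$ satisfies the Palais-Smale condition at the level $\sigma:=\sigma_k$. Then $\Psi$ has critical points $u_n\in\cS$ such that $u_{n,1}\ne0$ and $u_n\to(0,w)$, where $w$ is a critical point of $\Psi_2$ at the level $\sigma$.
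\end{proposition}

\begin{proof}
Let $K$ be the critical set of $\Psi_2|_{\cS_H}$ at the level $\sigma$. It is nonempty and compact. If the statement is false, there is $\rho\in(0,\rho_1]$ such that all critical points of $\Psi$ in $\cS\cap U_\rho$ have $u_1=0$. Those at the level $\sigma$ belong to $K$. By Lemma \ref{local}$(i)$, there are $\theta,\eps_0>0$ such that
\begin{equation} \label{shell}
\|\Psi'(u)\|\ge2\theta\qquad\text{if }u\in\cS,\quad \rho/2\le D(u)\le\rho,\quad|\Psi(u)-\sigma|\le\eps_0.
\end{equation}

\emph{Step 1: a local minimax value.} Apply \eqref{def} to $\Psi_2$ with $U=U_{\rho/4}$, and then apply the map $w\mapsto P_jw/\|P_jw\|$ with $j$ large. In this way we find $\eps\in(0,\min\{\eps_0/3,\theta\rho/16\})$ and a compact symmetric set $A\subset\s^{j-1}$ with $\ind A\ge k$ such that
$$\Psi_2\le\sigma+\eps/2\ \text{ on }A,\qquad\Psi_2\le\sigma-3\eps\ \text{ on }A\smallsetminus U_{\rho/2}.$$
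Put $L(u):=\Psi(u)+\theta\max\{D(u)-\rho/2,0\}$ and
$$\cA:=\{u\in\cS:u_1=0,\ \Psi(u)\le\sigma-3\eps\}\cup\{u\in\cS\cap U_\rho:L(u)\le\sigma+\eps\}.$$
The choice of $\eps$ implies that
\begin{equation} \label{inside}
D(u)<3\rho/4\qquad\text{if }u\in\cA\text{ and }\Psi(u)>\sigma-3\eps.
\end{equation}
Take $m$ from Lemma \ref{local}$(ii)$. Let $\Gamma$ be the class of continuous equivariant maps $h:\s^m\times A\to\cA$, and put
$$b:=\inf_{h\in\Gamma}\max\Psi\circ h.$$
The map $(\xi,w)\mapsto(0,w)$ belongs to $\Gamma$, so $b\le\sigma+\eps/2$. Let $h\in\Gamma$. At each point of $Z:=\{P_mh_1=0\}$ we have $h_1=0$ or $h\in U_\rho$. In both cases $h_2\ne0$ and $\Psi_2(Th_2)\le\Psi(h)+\eps$. By Lemma \ref{bu}$(i)$, $\ind T(h_2(Z))\ge k$. Therefore $b\ge\sigma-\eps$.

\emph{Step 2: deformation.} Let $K'$ be the set of critical points of $\Psi$ in $\cS\cap U_\rho$ at the level $b$. It is a compact, possibly empty, subset of $\cS_H$, and $D<\rho/2$ on $K'$ by \eqref{shell}. Take $r\in(0,\frac12)$ from Lemma \ref{concave} with $\ell:=m+j$, so small that the closed $3r$-neighborhood of $K'$ lies in $U_{\rho/2}$. By Lemma \ref{local}$(i)$, there are $\nu>0$ and $0<\delta<\min\{\eps/2,\nu r/8,r^2/4\}$ such that $\|\Psi'\|\ge2\nu$ on
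$$\{u\in\cS\cap U_\rho:|\Psi(u)-b|\le2\delta,\ \dist(u,K')\ge r/8\}.$$
Let $\psi:\cS\to[0,1]$ be a $G$-invariant locally Lipschitz function supported in this set and equal to $1$ on
$$\{u\in\cS\cap U_{3\rho/4}:|\Psi(u)-b|\le\delta,\ \dist(u,K')\ge r/4\}.$$
The flow of $-\psi V$ moves only points of $U_\rho$ with $|\Psi-\sigma|\le2\eps$. It does not increase $L$, by \eqref{shell} and because $D$ is $1$-Lipschitz. So it maps $\cA$ into itself. Let $\eta$ be its time $r/4$ map.

If $u\in\cA$ and $\Psi(u)\le b+\delta$, then $\Psi(\eta(u))\le b-\delta$ or $\dist(\eta(u),K')\le r/2$. Indeed, otherwise \eqref{inside} shows that $\psi=1$ along the whole trajectory, and $\Psi$ drops by at least $\nu r/4>2\delta$. Hence there is $h\in\Gamma$ such that
\begin{equation} \label{top}
\Psi(h)\le b+\delta\ \text{ everywhere},\qquad\Psi(h)\le b-\delta\ \text{ where }\dist(h,K')>r/2.
\end{equation}

\emph{Step 3: moving $h$ below the level $b$.} Let $g:\s^m\times A\to E_\ell$ be the projection onto $E_\ell$ of the first component of $\nabla\Psi(h)$. It is odd in the first variable and even in the second. Extend it continuously to $\s^m\times\s^{j-1}$ with the same symmetries. The extension is a section of a vector bundle of rank $\ell$ over $\r P^m\times\r P^{j-1}$, whose dimension is $\ell-1$. By transversality, for any $\omega>0$ there is a nowhere vanishing continuous section $\hat g$ with $\|g-\hat g\|\le\omega$. Then $e:=-\hat g/\|\hat g\|$ satisfies $\partial_1\Psi(h)e\le\omega$. Put
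$$s:=\min\big\{r,\ 2\max\{r-\dist(h,K'),0\}\big\},\qquad\hat h:=\frac{h+(se,0)}{\|h+(se,0)\|}.$$
The map $\hat h$ is continuous and equivariant, and Lemma \ref{concave} gives
$$\Psi(\hat h)\le\Psi(h)+\omega s-s^2.$$
By \eqref{top}, the right-hand side is at most $b+\delta+\omega r-r^2$ where $s=r$, and at most $b-\delta+\omega^2/4$ where $s<r$. So $\max\Psi\circ\hat h<b$ if $\omega$ is small. Where $s=0$ we have $\hat h=h\in\cA$. Where $s>0$ we have $\dist(\hat h,K')\le3r$, so that $\hat h\in U_{\rho/2}$ and $L(\hat h)=\Psi(\hat h)<\sigma+\eps$. Thus $\hat h\in\Gamma$, which contradicts the definition of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\min\{\alpha,\beta\}<2$]
We may assume that $\alpha<2$. For each $k>d_2$, Proposition \ref{acc} gives fully nontrivial critical points of $\Psi$ at levels arbitrarily close to $\sigma_k$, and $\sigma_k\to\infty$.
\end{proof}

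\begin{proof}[Proof of Theorem \ref{low}]
Interchanging the components if necessary, we may assume that $\alpha<2$ and $B_2(\bar w_2,\bar w_2)\le B_1(\bar w_1,\bar w_1)$. By Lemma \ref{ground}, $\sigma:=\sigma_{d_2+1}=\Psi_2(\bar w_2)$. Every critical point of $\Psi$ at a level in $(0,\sigma)$ therefore gives a solution satisfying \eqref{bound}, and such a solution is fully nontrivial.

$(ii)$ The set $A:=\cS_H\cap(\r\bar w_2\oplus\wt X_2)$ has index $d_2+1$, and $\Psi_2\le\sigma$ on $A$. Let $b_m$ be the infimum of $\max\Psi\circ h$ over all continuous equivariant maps $h:\s^m\times A\to\cS$. By \eqref{def}, $b_m$ is a critical value. On the compact set $\s^m\times A$ we have $\io|\xi|^\alpha|w|^\beta\ge c_m>0$. So, for small $r>0$ and with constants depending on $m$,
$$\Psi(r\xi,w)\le\frac{\sigma\Phi(0,w)^{2/p}+Cr^2}{\Phi(0,w)^{2/p}+cr^\alpha}<\sigma.$$
Hence $b_m<\sigma$.

Now let $m\ge d_1$, and let $u\in\cS$ satisfy $\Psi(u)\le\sigma$ and $P_mu_1=0$. Then $B_2(u_2,u_2)\le B(u,u)$. By \eqref{tail} and \eqref{coer}, $\Phi(0,u_2)\ge(1-o(1))\Phi(u)$ as $m\to\infty$, uniformly in $u$. Thus, for large $m$, we have $u_2\ne0$ and $\Psi_2(u_2)\le(1+o(1))\max\{\Psi(u),0\}$. Lemma \ref{bu}$(i)$ yields $\sigma\le(1+o(1))\max\{b_m,0\}$. So $b_m\to\sigma$, and there are infinitely many critical values in $(0,\sigma)$.

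$(i)$ In view of $(ii)$ and the Palais-Smale condition, it suffices to show that the positive critical values do not accumulate at $0$; compare \cite[Lemma 3.3]{cs}. If they do, there are critical points $u_n\to u$ in $\cS$ with $\Psi(u_n)>0=\Psi(u)$. By \eqref{der}, $B(u,\cdot)=0$. Then $\Psi'(u_n)u=0$ reduces to $\Phi'(u_n)u=0$. In the limit we get $p\,\Phi(u)=0$, which is absurd.
\end{proof}

\section{The case $\min\{\alpha,\beta\}>2$} \label{sec:above}

Here $p<2^*$. Given $0<a<b$, put $W:=\{u\in\cS:a\le\Psi(u)\le b\}$. By \eqref{coer}, $B(u,u)$ and $\Phi(u)$ lie between positive constants on $W$. Let $q_i(u):=\|u_i^+\|$. Let $Y_1(u)$ and $Y_2(u)$ be the projections of
$$(\wt u_1-u_1^+,\,0)\qquad\text{and}\qquad(0,\,\wt u_2-u_2^+)$$
onto the tangent space of $\cS$ at $u$. These vector fields are smooth and equivariant. The derivative of $q_i^2$ along $Y_i$ is
\begin{equation} \label{q}
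-2q_i^2\,(1+\|\wt u_i\|^2-q_i^2)\le0.
\end{equation}

\begin{lemma} \label{trap}
If $\alpha>2$, there are $c,\eps>0$ such that
$$\Psi'(u)Y_1(u)\le-c\,q_1(u)^2\qquad\text{for all }u\in W\text{ with }q_1(u)\le2\eps.$$
If $\beta>2$, the same holds for $Y_2$ and $q_2$.
\end{lemma}

\begin{proof}
Put $g:=\mu_1|u_1|^{p-2}+\lambda\alpha|u_1|^{\alpha-2}|u_2|^\beta$ and $\vartheta:=B(u,u)/\Phi(u)$. Since $\Psi'(u)u=0$ and $u_1(\wt u_1-u_1^+)=\wt u_1^2-(u_1^+)^2$, formula \eqref{der} gives
\begin{equation} \label{sign}
\tfrac12\Phi(u)^{2/p}\,\Psi'(u)Y_1(u)\le-c_1q_1^2+\vartheta\io g\,(u_1^+)^2-\vartheta\io g\,\wt u_1^2,
\end{equation}
where $c_1>0$ is the coercivity constant of $B_1$ on $X_1^+$. By the inequalities of H\"older and Sobolev, the middle term is at most $C\|u_1\|^{\alpha-2}q_1^2$. So there is $r_0>0$ such that the claim holds if $\|u_1\|\le r_0$.

If $\|u_1\|\ge r_0$ and $q_1\le2\eps$ with $\eps$ small, then $\|\wt u_1\|\ge r_0/2$. As $\wt X_1$ has finite dimension,
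$$\io g\,\wt u_1^2\ge\mu_1\io|\wt u_1+u_1^+|^{p-2}\wt u_1^2\ge c_2>0,$$
with $c_2$ independent of small $\eps$. The middle term in \eqref{sign} is $O(\eps^2)$, so the last term absorbs it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $\min\{\alpha,\beta\}>2$]
Suppose that, for some $a>0$, there is no fully nontrivial critical point with $\Psi\ge a$. By \eqref{tail} and \eqref{coer}, there is $k>\max\{d_1,d_2\}$ such that
\begin{equation} \label{dual}
\Psi>a+1\qquad\text{on }\cS\cap(E_{k-1}^\perp\times E_{k-1}^\perp).
\end{equation}
Define $h_0:\s^{k-1}\times\s^{k-1}\times[0,1]\to\cS$ by
$$h_0(\xi_1,\xi_2,t):=\left(\xi_1\cos\tfrac{\pi t}2,\ \xi_2\sin\tfrac{\pi t}2\right),$$
and fix $b>\max\{a+1,\max\Psi\circ h_0\}$. Take $\eps<\frac12$ as in Lemma \ref{trap}. Since $B(u,u)\le C(q_1^2+q_2^2)$, we may assume that $q_1$ and $q_2$ are not both at most $2\eps$ at any point of $W$.

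Let $\chi$ and $\varphi$ be Lipschitz functions with values in $[0,1]$, such that $\chi=1$ on $[0,\eps]$, $\chi=0$ on $[2\eps,\infty)$, $\varphi=0$ on $(-\infty,a]$ and $\varphi=1$ on $[a+1,\infty)$. Put
$$Y:=\varphi(\Psi)\Big(\chi(q_1)Y_1+\chi(q_2)Y_2-\big(1-\chi(q_1)-\chi(q_2)\big)V\Big).$$
The closed set $W\cap\{q_1\ge\eps,\ q_2\ge\eps\}$ contains no critical points. By the Palais-Smale condition, $\|\Psi'\|$ is bounded away from $0$ on it. So $Y$ is a well defined, bounded, equivariant and locally Lipschitz vector field on $\{u\in\cS:\Psi(u)<b\}$. By Lemma \ref{trap}, $\Psi'Y\le0$, and there is $\delta>0$ such that
$$\Psi'(u)Y(u)\le-\delta\qquad\text{if }\Psi(u)\ge a+1\text{ and }q_1(u),q_2(u)\ge\eps.$$
On $\{q_i<\eps\}$ we have $Y=\varphi(\Psi)Y_i$. By \eqref{q}, this set is positively invariant under the flow of $Y$.

Let $\eta$ be the time $(b-a)/\delta$ map of the flow, and put $h:=\eta\circ h_0$. Every point $u$ in the image of $h$ satisfies
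\begin{equation} \label{alt}
\Psi(u)\le a+1\qquad\text{or}\qquad\min\{q_1(u),q_2(u)\}<\eps.
\end{equation}
By equivariance, $\eta$ preserves the sets $\{u_1=0\}$ and $\{u_2=0\}$. Lemma \ref{bu}$(ii)$ therefore provides a point $u$ in the image of $h$ with $u_1,u_2\in E_{k-1}^\perp$ and $\|u_1\|=\|u_2\|=1/\sqrt2$. Then $q_1(u)=q_2(u)>\eps$, and \eqref{alt} contradicts \eqref{dual}.
\end{proof}

\section{The critical case} \label{sec:critical}

Let $p=2^*$, and let $S$ be the best Sobolev constant. We use two known facts about the equation \eqref{eq}, restated in terms of $\Psi_2$.
\begin{itemize}
\item[$(a)$] For every $\kappa_2\in\r$, $\Psi_2|_{\cS_H}$ satisfies the Palais-Smale condition at all levels in $(0,\mu_2^{-2/2^*}S)$; see \cite{bn,cfs}.
\item[$(b)$] Let $\kappa_2>0$, and let $N\ge5$, or $N=4$ and $\kappa_2\notin\{\gamma_1,\gamma_2,\ldots\}$. Then there is $w\notin\wt X_2$ such that $\Psi_2<\mu_2^{-2/2^*}S$ on $(\r w\oplus\wt X_2)\smallsetminus\{0\}$. See \cite{bn} for $\kappa_2<\gamma_1$ and \cite[Lemma 3.5]{sww} for $\kappa_2\ge\gamma_1$.
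\end{itemize}

\begin{proof}[Proof of Theorem \ref{critical}]
By $(b)$, $0<\sigma_{d_2+1}<\mu_2^{-2/2^*}S$. By $(a)$, Proposition \ref{acc} applies with $k=d_2+1$. After rescaling, it gives solutions $u_n\to(0,w)$ of \eqref{syst} with $u_{n,1}\ne0$. The limit $w$ is a ground state of \eqref{eq} by Lemma \ref{ground}. So $u_n$ is fully nontrivial for large $n$. Since $0\ne u_{n,1}\to0$, infinitely many of the $u_n$ are distinct.
\end{proof}

\section{The borderline case} \label{sec:border}

In the first proof we write $\Phi_\lambda$ and $\Psi_\lambda$ to show the dependence on $\lambda$. The idea is that a minimax level carrying only semitrivial solutions has derivative $0$ with respect to $\lambda$. This cannot happen too often, because the levels decay like $\lambda^{-2/p}$.

\begin{proof}[Proof of Theorem \ref{border}$(i)$]
For $2k>d_1+d_2$ put
\begin{align*}
\tau_k(\lambda)&:=\inf\Big\{\max_A\Psi_\lambda:A\subset\cS,\ \ind A\ge2k\Big\},\\
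s_k&:=\inf\Big\{\max_{w\in A}|w|_p^{-2}:A\subset\cS_H,\ \ind A\ge k\Big\}.
\end{align*}
Then $\tau_k(\lambda)$ is a positive critical value of $\Psi_\lambda$, and both $\tau_k(\lambda)$ and $s_k$ tend to infinity with $k$. For $\lambda'<\lambda$ we have $\Phi_{\lambda'}\le\Phi_\lambda\le\frac{\lambda}{\lambda'}\Phi_{\lambda'}$. So $\tau_k$ is nonincreasing and $\phi_k(\lambda):=\lambda^{2/p}\tau_k(\lambda)$ is nondecreasing. In particular, both functions are locally Lipschitz.

Using sets of pairs $(w,w)$, we get $\phi_k(\lambda)\le Cs_{2k}$ with $C$ independent of $k$ and $\lambda$. For a lower bound, let $\ind A\ge2k$. By subadditivity, one of the sets $A_i:=\{u\in A:|u_i|_p\ge|u_{3-i}|_p\}$ has index at least $k$. It contains a point $u$ with $\|u_i\|^2\ge s_k|u_i|_p^2$. At this point $B(u,u)\ge(s_k-C)|u_i|_p^2$ and $\Phi_1(u)\le C|u_i|_p^p$. Hence $\phi_k(1)\ge cs_k$ for large $k$.

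Testing with the span of $k$ disjointly supported, rescaled copies of a fixed function shows that $s_k$ grows at most polynomially. So there is an infinite set $I$ of integers $k$ on which $s_{2k}/s_k$ is bounded. Therefore $\phi_k(\lambda)\le C_0\phi_k(1)$ for all $\lambda\ge1$ and all large $k\in I$. On the set $F_k:=\{\lambda\ge1:\tau_k'(\lambda)=0\}$ we have $(\log\phi_k)'=\frac{2}{p\lambda}$. It follows that
\begin{equation} \label{log}
\int_{F_k}\frac{d\lambda}{\lambda}\le\frac p2\log C_0\qquad\text{for large }k\in I.
\end{equation}

We claim that the left derivative of $\tau_k$ at $\lambda$ is $0$ if all critical points of $\Psi_\lambda$ at the level $\tau:=\tau_k(\lambda)$ are semitrivial. Let $\omega\in(0,1)$. These critical points have a neighborhood $U$ in $\cS$ on which $p\lambda\io|u_1|^\alpha|u_2|^\beta\le\omega\Phi_\lambda(u)$. By \eqref{def}, there is $\eps\in(0,\tau)$ such that, for every $\delta>0$, some $A$ with $\ind A\ge2k$ satisfies $\Psi_\lambda\le\tau+\delta$ on $A$ and $\Psi_\lambda\le\tau-\eps$ on $A\smallsetminus U$. For $t\in(0,1)$ we have $\Phi_{(1-t)\lambda}\ge(1-t\omega)\Phi_\lambda$ on $U$ and $\Phi_{(1-t)\lambda}\ge(1-t)\Phi_\lambda$ everywhere. Letting $\delta\to0$, we obtain
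$$\tau\le\tau_k((1-t)\lambda)\le\max\left\{\tau(1-t\omega)^{-2/p},\ (\tau-\eps)(1-t)^{-2/p}\right\}.$$
For small $t$ the first entry is the larger one. As $\omega$ is arbitrary, the claim follows.

Let $F$ be the union of $\liminf_{k\in I}F_k$ and the null set of points $\lambda\ge1$ where some $\tau_k$ is not differentiable. By \eqref{log} and Fatou's lemma, $\int_F\frac{d\lambda}{\lambda}<\infty$. If $\lambda\ge1$ is not in $F$, the claim shows that $\tau_k(\lambda)$ is the level of a fully nontrivial critical point for infinitely many $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{border}$(ii)$]
We adapt the proof in Section \ref{sec:above}. Replace $|u_1|$ by $\max\{u_1,0\}$ in the definition of $\Phi$. Then $\Psi$ is defined where $\Phi>0$, and it is even in $u_2$. Since $\kappa_1<\gamma_1$, we have $B(u,u)\ge c-C|u_2|_2^2$ on $\cS$. So \eqref{coer} holds in the form $\Psi\ge c\,\Phi^{-2/p}-C$, the sublevel sets are closed in $\cS$, and the Palais-Smale condition holds as before. Testing with the negative part of $u_1$ shows that $u_1\ge0$ at critical points. Those at positive levels thus give solutions of \eqref{syst}.

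On a smooth bounded domain, the positive solutions of \eqref{eq} are bounded a priori when $p<2^*$; see \cite{gs} or \cite[Section 12]{qs}. So the critical points with $u_2=0$ have bounded levels. If the statement is false, there is therefore $a>0$ such that no critical point with $u_1\ne0$ has $\Psi\ge a$. Choose $r\in(0,1)$ so small and $k$ so large that
\begin{equation} \label{dual2}
\Psi(u)>a+1\qquad\text{if }u\in\cS,\quad\Phi(u)>0,\quad\|u_1\|=r,\quad P_{k-1}u_2=0.
\end{equation}
Define $h_0$ as before, but only for $\xi_1=e_1$, and fix $b>\max\{a+1,\max\Psi\circ h_0\}$. Now $\wt u_1=0$ and $q_1=\|u_1\|$, and Lemma \ref{trap} holds for $Y_1$ with the same proof. Take $\eps<r$ and use the field
$$Y:=\varphi(\Psi)\big(\chi(q_1)Y_1-(1-\chi(q_1))V\big),$$
with $V$ equivariant under $u_2\mapsto-u_2$. Its flow preserves $\{u_2=0\}$ by equivariance and $\{u_1=0\}$ by \eqref{q}. As before, it deforms $h_0$ into a map $h$ such that $\Psi(h)\le a+1$ or $\|h_1\|<\eps$ at each point. Extend $h$ to $\xi_1=-e_1$ by changing the sign of $h_1$. Lemma \ref{bu}$(ii)$ with $j=1$ gives a point with $\xi_1=e_1$, $\|h_1\|=r$ and $P_{k-1}h_2=0$. This contradicts \eqref{dual2}.
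\end{proof}

In the situation of Theorem \ref{border}$(iii)$, both components are eigenfunctions of the same Schr\"odinger operator. We bound the distance between the two eigenvalues from below, independently of the solution. The tool is the classical third order equation for squared eigenfunctions, together with the Ermakov-Pinney equation \cite{pi}.

\begin{proof}[Proof of Theorem \ref{border}$(iii)$]
Let $\Omega=(0,L)$ and $0<\kappa_1<\kappa_2\le\kappa_1+1$, and let $u$ be a fully nontrivial solution. After multiplying $u$ by $\sqrt{2\lambda}$, we have
$$u_i''+(Q+\kappa_i)u_i=0,\qquad Q:=u_1^2+u_2^2,$$
and $a_i:=u_i'(0)\ne0$. Put
$$R:=1+\frac{u_1^2}{2\kappa_1}+\frac{u_2^2}{2\kappa_2},\qquad\omega:=\left(\frac{a_1^2}{2\kappa_1}+\frac{a_2^2}{2\kappa_2}\right)^{1/2}.$$
The function $z_i:=u_i^2$ satisfies $z_i'''+4Qz_i'+2Q'z_i=-4\kappa_iz_i'$. Hence $R'''+4QR'+2Q'R=0$. It follows that $2RR''-(R')^2+4QR^2$ is constant, and its value at $0$ is $4\omega^2$. Equivalently, $(\sqrt R)''+Q\sqrt R=\omega^2R^{-3/2}$. Therefore
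$$g(x,t):=\frac{\sqrt{R(x)R(t)}}{\omega}\,\sin\left(\omega\int_t^x\frac{ds}{R(s)}\right)$$
satisfies $g_{xx}+Q(x)g=0$, $g(t,t)=0$ and $g_x(t,t)=1$.

Conservation of energy gives
$$\sum_{i=1}^2\left((u_i')^2+\kappa_iu_i^2\right)+\frac12Q^2=a_1^2+a_2^2\le2\kappa_2\omega^2.$$
So $Q\le2\sqrt{\kappa_2}\,\omega$ and $1\le R\le1+\sqrt{\kappa_2}\,\omega/\kappa_1$. Consequently,
$$|g|\le\min\{L,1/\omega\}\,\max R\le M:=L+\frac{\sqrt{\kappa_1+1}}{\kappa_1}.$$
This bound does not depend on $u$.

Let $y_i:=u_i/a_i$ and $z:=y_2-y_1$. Then $z(0)=z'(0)=0$ and $z''+Qz=-\kappa_1z-(\kappa_2-\kappa_1)y_2$. Hence
$$z(x)=-\int_0^xg(x,t)\big(\kappa_1z(t)+(\kappa_2-\kappa_1)y_2(t)\big)\,dt,$$
and Gronwall's inequality yields $|z|_2\le(\kappa_2-\kappa_1)MLe^{\kappa_1ML}|y_2|_2$. On the other hand, $y_1$ and $y_2$ are Dirichlet eigenfunctions of $-\frac{d^2}{dx^2}-Q$ for different eigenvalues. So they are orthogonal in $L^2(0,L)$, and $|z|_2\ge|y_2|_2$. Thus $\kappa_2-\kappa_1\ge e^{-\kappa_1ML}/(ML)$, and the statement holds with $\delta:=\min\{1,\,e^{-\kappa_1ML}/(ML)\}$.
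\end{proof}

\end{document}
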